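\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{A Short Proof of Local Well-Posedness for the\\
Schr\"odinger-Benjamin-Ono System}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Domingues' theorem that the
\emph{non-resonant} Schr\"odinger-Benjamin-Ono system is locally well-posed in
$H^s(\R)\times H^{s'}(\R)$ for
\[
-1/2\le s'\le 2s-1/2,\qquad s-1<s'<s+1/2 .
\]
Each of the two bilinear estimates is obtained from one application of the
Cauchy-Schwarz inequality and one pointwise bound for the multiplier. The
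modulations are never compared with each other, and neither duality nor dyadic
decompositions are used. Both end-point lines are included.
\end{abstract}

\section{Introduction}

The interaction of a short surface wave $u$ with a long internal wave $v$ in a
deep two-layer fluid was modeled by Funakoshi and Oikawa \cite{FO} by the
Schr\"odinger-Benjamin-Ono system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
i\partial_tu+\partial_x^2u=\alpha uv,\qquad t\in[-T,T],\ x\in\R,\\[2pt]
\partial_tv+\nu\mathcal H\partial_x^2v=\beta\partial_x(|u|^2),\\[2pt]
(u,v)|_{t=0}=(\phi,\psi)\in H^s(\R)\times H^{s'}(\R).
\end{array}
\right.
\end{equation}
Here $u$ is complex, $v$ is real, $\alpha,\beta,\nu\in\R$, and $\mathcal H$ is
the Hilbert transform, with symbol $-i\sgn\xi$.

In the \emph{non-resonant} case $|\nu|\ne1$, local well-posedness (L.W.P.) on
the half-line $s'=s-1/2$, $s\ge0$ is due to Bekiranov, Ogawa and Ponce
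\cite{BOP}. Angulo, Matheus and Pilod \cite{AMP} showed that these solutions are
global. Domingues \cite{Dom} extended the L.W.P. to the region
\[
\mathcal W:=\{(s,s')\in\R^2\ :\ -1/2\le s'\le 2s-1/2,\ \ s-1<s'<s+1/2\},
\]
and showed that the flow cannot be $C^2$ if $s'<-1/2$ or $s'>2s-1/2$. The
\emph{resonant} case $|\nu|=1$ was studied by Pecher \cite{Pe}. For recent work
on the quasilinear system with an additional term $\partial_x(v^2)$, see
\cite{LMP,DF}.

Our purpose is to simplify the proof of the main theorem of \cite{Dom}, the
L.W.P. in $\mathcal W$. We do not revisit the ill-posedness results of that
paper.

Let $U(t)$ and $V(t)$ be the Fourier multipliers with symbols $e^{-it\xi^2}$ and
$e^{-it\nu|\xi|\xi}$. By a solution of \eqref{sys} we mean a solution of
\begin{equation}\label{duh}
\begin{aligned}
u(t)&=U(t)\phi-i\alpha\int_0^tU(t-t')(uv)(t')\,dt',\\
v(t)&=V(t)\psi+\beta\int_0^tV(t-t')\partial_x(|u|^2)(t')\,dt'.
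\end{aligned}
\end{equation}
We work in the spaces of Bourgain \cite{Bo}, the completions of
$\mathcal S(\R^2)$ for the norms
\begin{align*}
\|u\|_{X^{s,b}}&:=\|\jb{\xi}^s\jb{\tau+\xi^2}^b\,\widehat u\|_{L^2_{\tau,\xi}}
=\|U(-t)u\|_{H^b_t(\R;H^s_x)},\\
\|v\|_{Y^{s',b'}}&:=\|\jb{\xi}^{s'}\jb{\tau+\nu|\xi|\xi}^{b'}\,\widehat v\|_{L^2_{\tau,\xi}}
=\|V(-t)v\|_{H^{b'}_t(\R;H^{s'}_x)}.
\end{align*}
For $b,b'>1/2$ and a compact interval $I$, the restrictions to $t\in I$ form
Banach spaces $X^{s,b}_I$ and $Y^{s',b'}_I$ with the quotient norms. The
subscript $T$ stands for $I=[-T,T]$. The Sobolev embedding in $t$ gives
\begin{equation}\label{emb}
X^{s,b}_I\times Y^{s',b'}_I\hookrightarrow C^0(I;H^s\times H^{s'}).
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{Dom}}]\label{main}
Let $|\nu|\ne1$ and $(s,s')\in\mathcal W$. There are $b,b'>1/2$ and, for each
$R>0$, a time $T=T(R)>0$ with the following property. If
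$\|\phi\|_{H^s}+\|\psi\|_{H^{s'}}<R$, then \eqref{duh} has exactly one solution
$(u,v)\in X^{s,b}_T\times Y^{s',b'}_T$. The map $(\phi,\psi)\mapsto(u,v)$ is
Lipschitz from this ball of data into $C^0([-T,T];H^s\times H^{s'})$.
\end{thm}

We shall actually obtain uniqueness in $X^{0,a}_T\times Y^{-1/2,a}_T$ for every
$a>1/2$, so the solution does not depend on the choice of $b$ and $b'$.

Let us describe the proof. Put
\begin{equation}\label{pq}
p:=\max\{0,\,s-s'\},\qquad q:=\max\{0,\,s'-s+1/2\}.
\end{equation}
Then $p+q=\max\{s-s',\,1/2,\,s'-s+1/2\}$, so the condition $s-1<s'<s+1/2$ says
exactly that $p+q<1$. As in \cite{BOP,Dom}, the difficulty lies in two bilinear
estimates. We prove them in the form
\begin{align}
\|\partial_x(u_1\overline{u_2})\|_{Y^{s',-q/2}}
&\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}, && b>(1+q)/2,\label{B1}\\
\|uv\|_{X^{s,-p/2}}
&\lesssim\|u\|_{X^{s,b}}\|v\|_{Y^{s',b'}}, && b,b'>1/2.\label{B2}
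\end{align}

In \cite{Dom}, $\R^4$ is split into four regions for the first estimate and five
for the second. Each estimate then requires three different applications of the
Cauchy-Schwarz inequality, according to which modulation is the largest. We
apply Cauchy-Schwarz once, with the output variable fixed, and move the output
modulation weight onto the resonance function by
$\jb{x+y}\lesssim\jb x\jb y$. This costs some decay in the remaining integral,
and two observations pay for it.
\begin{itemize}
\item In \eqref{B1} we take $b$ larger than in \cite{Dom}, possibly above $3/4$.
The iteration only needs $b<1-p/2$, and this is compatible with $b>(1+q)/2$
precisely when $p+q<1$.
\item In \eqref{B2} we keep the negative power of the smaller input frequency,
which is discarded in \cite{Dom}. It restores integrability when $s'\ge-1/2$.
\end{itemize}

The individual tools are known. The Cauchy-Schwarz reduction is that of Kenig,
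Ponce and Vega \cite{KPV}. Combining it with $\jb{x+y}\lesssim\jb x\jb y$ is
familiar from smoothing estimates such as those of Erdo\u gan and Tzirakis
\cite{ET}. Lemma \ref{dich} below is the frequency dichotomy used in \cite{Dom}.
The use of different exponents $b,b'$ comes from Ginibre, Tsutsumi and Velo
\cite{GTV} and from \cite{Dom}. The change of variable in the proof of
\eqref{B1} is the one behind the bilinear identity of Ozawa and Tsutsumi
\cite{OT}. Reductions to integrals in frequency alone also underlie the
frequency-restricted estimates of \cite{COS,CLS}. Correia and Deiga \cite{CD}
recently applied those to a quadratic Schr\"odinger system with a similar
resonance geometry, using several frequency regimes and several choices of the
fixed frequency. None of these results is assumed below.

\medskip
We use the following notation.
\begin{itemize}
\item $\jb x:=(1+x^2)^{1/2}$, and $\widehat u$ is the unitary Fourier transform
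with kernel $e^{-i(t\tau+x\xi)}$.
\item $A\lesssim B$ means $A\le CB$, with $C$ depending only on
$\alpha,\beta,\nu$ and the exponents. $A\sim B$ means
$A\lesssim B\lesssim A$.
\item $\eta\in C_c^\infty(-2,2)$ is a fixed function equal to $1$ on $[-1,1]$.
\end{itemize}

Section 2 contains the proofs of \eqref{B1} and \eqref{B2}. Section 3 deduces
Theorem \ref{main} by the usual contraction argument.

\section{Bilinear Estimates}

We begin with two elementary inequalities.

\begin{lem}\label{calc}
For measurable $K$ on $\R^2\times\R^2$ and $f,g\in L^2(\R^2)$,
\begin{equation}\label{CS}
\Big\|\int K(\zeta,\zeta')f(\zeta')g(\zeta-\zeta')\,d\zeta'\Big\|_{L^2_\zeta}^2
\le\Big(\sup_\zeta\int|K(\zeta,\zeta')|^2d\zeta'\Big)\|f\|_{L^2}^2\|g\|_{L^2}^2 .
\end{equation}
If $b,b'>1/2$ and $r:=2\min\{b,b'\}$, then
\begin{equation}\label{conv}
\int\frac{dx}{\jb x^{2b}\jb{y-x}^{2b'}}\lesssim\frac1{\jb y^{r}},\qquad y\in\R .
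\end{equation}
\end{lem}

\begin{proof}
For \eqref{CS}, use Cauchy-Schwarz in $\zeta'$ and integrate in $\zeta$. In
\eqref{conv}, one of $|x|$ and $|y-x|$ is at least $|y|/2$, so the integrand is
$\lesssim\jb y^{-r}(\jb x^{-r}+\jb{y-x}^{-r})$.
\end{proof}

Both estimates involve three points $\zeta_j=(\tau_j,\xi_j)$ with
$\zeta_1=\zeta_0+\zeta_2$. The index $0$ always belongs to the long wave. The
modulations are
\[
\sigma_0:=\tau_0+\nu|\xi_0|\xi_0,\qquad
\sigma_1:=\tau_1+\xi_1^2,\qquad \sigma_2:=\tau_2+\xi_2^2 ,
\]
and the resonance function is
\begin{equation}\label{Om}
\Omega:=\sigma_1-\sigma_0-\sigma_2=2\xi_0\xi_1-(1+\nu\sgn\xi_0)\xi_0^2 .
\end{equation}
We regard $\Omega$ as a function of $(\xi_0,\xi_1)$ and write
$\Omega':=\partial\Omega/\partial\xi_0$.

\begin{lem}\label{dich}
Let $|\nu|\ne1$. At every $(\xi_0,\xi_1)\in\R^2$, at least one of the following
holds:
\begin{itemize}
\item[(R)] $\jb{\xi_0}\sim\jb{\xi_1}\sim\jb{\xi_2}\sim|\xi_0|\sim|\Omega'|$;
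\item[(N)] $\jb{\xi_0}^2\lesssim\jb\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\kappa:=\frac12|1-|\nu||>0$ and $h:=\xi_1+\xi_2-\nu|\xi_0|$, so that
$\Omega=\xi_0h$. If $|\xi_0|\le1$ or $|h|\ge\kappa|\xi_0|$, then (N) holds.
Otherwise (R) follows from
\[
2\xi_1=h+(\nu|\xi_0|+\xi_0),\qquad 2\xi_2=h+(\nu|\xi_0|-\xi_0),\qquad
\Omega'=h-(\nu|\xi_0|+\xi_0),
\]
because each parenthesis has modulus between $2\kappa|\xi_0|$ and
$(1+|\nu|)|\xi_0|$.
\end{proof}

In the next two theorems $p$ and $q$ are given by \eqref{pq}. By density, it is
enough to consider Schwartz functions.

\begin{thm}\label{T1}
Let $|\nu|\ne1$, $s\ge0$ and $s'\le2s-1/2$. Then \eqref{B1} holds for every
$b>(1+q)/2$.
\end{thm}

\begin{proof}
Up to a constant, the Fourier transform of $u_1\overline{u_2}$ at $\zeta_0$ is
$\int\widehat{u_1}(\zeta_1)\overline{\widehat{u_2}(\zeta_2)}\,d\zeta_1$. Apply
\eqref{CS} with $\zeta=\zeta_0$, $\zeta'=\zeta_1$ and
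\[
|K|^2=\frac{m}{\jb{\sigma_0}^q\jb{\sigma_1}^{2b}\jb{\sigma_2}^{2b}},\qquad
m:=\frac{\xi_0^2\jb{\xi_0}^{2s'}}{\jb{\xi_1}^{2s}\jb{\xi_2}^{2s}} .
\]
Since $\sigma_1-\sigma_2=\sigma_0+\Omega$ does not depend on $\tau_1$, we can
integrate in $\tau_1$ by \eqref{conv}. It remains to bound
\[
J:=\int\frac{m\,d\xi_1}{\jb{\sigma_0}^q\jb{\sigma_0+\Omega}^{2b}}
\]
uniformly in $\sigma_0$ and $\xi_0\ne0$. We claim that
\begin{equation}\label{m1}
m\lesssim|\xi_0|\jb\Omega^q .
\end{equation}
In case (R), $m\sim|\xi_0|\jb{\xi_0}^{1+2s'-4s}\le|\xi_0|$. In case (N), the
inequality $\jb{\xi_0}\lesssim\jb{\xi_1}\jb{\xi_2}$ gives
$m\lesssim|\xi_0|\jb{\xi_0}^{1+2s'-2s}\le|\xi_0|\jb{\xi_0}^{2q}
\lesssim|\xi_0|\jb\Omega^q$. This proves \eqref{m1}.

Now $\jb\Omega\lesssim\jb{\sigma_0}\jb{\sigma_0+\Omega}$, and $\Omega$ is affine
in $\xi_1$ with slope $2\xi_0$. As $2b-q>1$,
\[
J\lesssim\int\frac{|\xi_0|\,d\xi_1}{\jb{\sigma_0+\Omega}^{2b-q}}
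=\frac12\int\frac{dy}{\jb y^{2b-q}}<\infty .\qedhere
\]
\end{proof}

\begin{thm}\label{T2}
Let $|\nu|\ne1$, $s\ge0$, $s'\ge-1/2$ and $s'>s-1$. Then \eqref{B2} holds for
all $b,b'>1/2$.
\end{thm}

\begin{proof}
Up to a constant, the Fourier transform of $uv$ at $\zeta_1$ is
$\int\widehat v(\zeta_0)\widehat u(\zeta_2)\,d\zeta_0$. Apply \eqref{CS} with
$\zeta=\zeta_1$, $\zeta'=\zeta_0$ and
\[
|K|^2=\frac{n}{\jb{\sigma_1}^p\jb{\sigma_0}^{2b'}\jb{\sigma_2}^{2b}},\qquad
n:=\frac{\jb{\xi_1}^{2s}}{\jb{\xi_0}^{2s'}\jb{\xi_2}^{2s}} .
\]
Since $\sigma_0+\sigma_2=\sigma_1-\Omega$, we can integrate in $\tau_0$ by
\eqref{conv}. It remains to bound
\[
J:=\int\frac{n\,d\xi_0}{\jb{\sigma_1}^p\jb{\sigma_1-\Omega}^{r}},
\qquad r=2\min\{b,b'\}>1,
\]
uniformly in $\sigma_1$ and $\xi_1$. With $M:=\min\{\jb{\xi_0},\jb{\xi_2}\}$, we
claim that
\begin{equation}\label{m2}
n\lesssim|\Omega'|+M^{-2s}\jb\Omega^p .
\end{equation}
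In case (R), $n\sim\jb{\xi_0}^{-2s'}\le\jb{\xi_0}\sim|\Omega'|$. In case (N),
the inequality $\jb{\xi_1}\le2\jb{\xi_0}\jb{\xi_2}/M$ gives
$n\lesssim M^{-2s}\jb{\xi_0}^{2s-2s'}\lesssim M^{-2s}\jb\Omega^p$. This proves
\eqref{m2}. Using $\jb\Omega\lesssim\jb{\sigma_1}\jb{\sigma_1-\Omega}$, we get
\begin{equation}\label{two}
J\lesssim\int\frac{|\Omega'|\,d\xi_0}{\jb{\sigma_1-\Omega}^{r}}
+\int\frac{d\xi_0}{M^{2s}\jb{\sigma_1-\Omega}^{r-p}} .
\end{equation}

By \eqref{Om}, on each half-line $\pm\xi_0>0$ the function $\sigma_1-\Omega$ is
a quadratic polynomial in $\xi_0$ with leading coefficient $1\pm\nu\ne0$. In
particular, $\R$ splits into at most four intervals on which it is monotone. So
the first integral in \eqref{two} is at most $4\int\jb y^{-r}dy$.

For the second integral, let $\Lambda$ consist of $0$, $\xi_1$ and the real
parts of the complex roots of these two polynomials. It has at most six points.
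Put $D:=\jb{\dist(\xi_0,\Lambda)}$. Then $M\ge D$, and factoring the polynomials
gives $\jb{\sigma_1-\Omega}\gtrsim D^2$. The hypotheses imply $p<1<r$ and
$p\le s+1/2$. Hence
\[
\frac1{M^{2s}\jb{\sigma_1-\Omega}^{r-p}}\lesssim\frac1{D^{2(s+r-p)}}
\le\frac1{D^{2r-1}}\le\sum_{\lambda\in\Lambda}\frac1{\jb{\xi_0-\lambda}^{2r-1}} .
\]
As $2r-1>1$, the second integral is also uniformly bounded.
\end{proof}

\section{Local Well-Posedness}

The rest of the argument is standard. We include it, together with the linear
estimate (cf.\ \cite[Lemma 2.1]{GTV}), to keep the proof self-contained. For a
distribution $f$ in $t$, the symbol $\int_{t_0}^tf$ denotes the primitive of $f$
that vanishes at $t_0$. The proof of the lemma shows that the primitives we use
are continuous.

\begin{lem}\label{lin}
Let $E$ be a Hilbert space, $1/2<b<c\le1$, $0<T\le1$ and $t_0\in\R$. For every
$f\in H^{c-1}(\R;E)$ there is $F\in H^b(\R;E)$ such that
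\[
F(t)=\int_{t_0}^tf\quad\text{for }|t-t_0|\le T,\qquad
\|F\|_{H^b}\lesssim T^{c-b}\|f\|_{H^{c-1}} .
\]
\end{lem}

\begin{proof}
By translation, assume $t_0=0$. Write $f=f_1+g'$, where
$\widehat{f_1}=\mathbf 1_{|\tau|\le1/T}\widehat f$ and
$\widehat g=\mathbf 1_{|\tau|>1/T}\widehat f/(i\tau)$. By Plancherel and the
Sobolev embedding,
\[
\|f_1\|_{L^2}\lesssim T^{c-1}\|f\|_{H^{c-1}},\qquad
\|g(0)\|_E\lesssim\|g\|_{H^b}\lesssim T^{c-b}\|f\|_{H^{c-1}} .
\]
Let $G(t):=\eta(t/T)\int_0^tf_1$. Since
$\|\int_0^tf_1\|_E\le|t|^{1/2}\|f_1\|_{L^2}$, we have
$\|G\|_{L^2}\lesssim T\|f_1\|_{L^2}$ and $\|G\|_{H^1}\lesssim\|f_1\|_{L^2}$.
Interpolating, $\|G\|_{H^b}\lesssim T^{1-b}\|f_1\|_{L^2}$. Take
$F:=G+g-\eta\,g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(s,s')\in\mathcal W$. Then $s\ge0$ and $p+q<1$, so we can choose
\begin{equation}\label{adm}
\frac{1+q}2<b<1-\frac p2,\qquad \frac12<b'<1-\frac q2 .
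\end{equation}
Theorems \ref{T1} and \ref{T2} apply, and they define the two products on the
completed spaces. These products are local in time: approximating one factor by
Schwartz functions shows that the product vanishes on any open time interval on
which the other factor does. By density, they are also consistent for different
choices of the exponents.

Write $Z_I:=X^{s,b}_I\times Y^{s',b'}_I$, with the sum norm. For $z=(u,v)$ and
$\tilde z=(\tilde u,\tilde v)$ in $Z_I$ and $t_0\in I$, define the real-bilinear
map
\[
\mathcal B_{t_0}(z,\tilde z)(t):=\Big(-i\alpha\,U(t)\!\int_{t_0}^tU(-t')(u\tilde v)\,dt',\ \
\beta\,V(t)\!\int_{t_0}^tV(-t')\partial_x(u\overline{\tilde u})\,dt'\Big).
\]
By locality, its values on $I$ do not depend on the extensions of $z$ and
$\tilde z$. Apply Lemma \ref{lin} to the first component with exponents
$b<1-p/2$, and to the second with exponents $b'<1-q/2$. Then use \eqref{B2} and
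\eqref{B1}, and take the infimum over extensions. With
$\delta:=\min\{1-p/2-b,\,1-q/2-b'\}>0$, this gives
\begin{equation}\label{Bil}
\|\mathcal B_{t_0}(z,\tilde z)\|_{Z_I}\le CT^\delta\|z\|_{Z_I}\|\tilde z\|_{Z_I}
\quad\text{if } t_0\in I\subset[t_0-T,t_0+T],\ T\le1 .
\end{equation}

\emph{Existence and Lipschitz dependence.} Let $I=[-T,T]$, $z_0=(\phi,\psi)$ and
$Lz_0:=(U(t)\phi,V(t)\psi)$. The extension $\eta(t)Lz_0$ shows, after enlarging
$C$, that $\|Lz_0\|_{Z_I}\le C\|z_0\|_{H^s\times H^{s'}}$. The equations
\eqref{duh} read
\[
z=Lz_0+\mathcal B_0(z,z).
\]
Choose $T\le1$ with $8C^2RT^\delta\le1$. If $\|z_0\|_{H^s\times H^{s'}}<R$, then
by \eqref{Bil} the right-hand side maps the closed ball of radius $2CR$ in $Z_I$
into itself, with Lipschitz constant at most $1/2$. Its fixed point is a
solution. The fixed points for two such data satisfy
\[
\|z-\tilde z\|_{Z_I}\le2C\|z_0-\tilde z_0\|_{H^s\times H^{s'}} .
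\]
By \eqref{emb}, the solution is continuous in time and the flow is Lipschitz.
Since $V(t)$ preserves real functions, $v$ is real when $\psi$ is.

\emph{Uniqueness.} The space $X^{s,b}_T\times Y^{s',b'}_T$ is contained in
$X^{0,a}_T\times Y^{-1/2,a}_T$ for $a\le\min\{b,b'\}$, and the latter space
grows as $a$ decreases. So it suffices to prove uniqueness there for
$1/2<a<3/4$. At the point $(0,-1/2)\in\mathcal W$ we have $p=1/2$ and $q=0$, so
the pair $(a,a)$ satisfies \eqref{adm}. Thus \eqref{Bil} holds with
$Z_I=X^{0,a}_I\times Y^{-1/2,a}_I$.

Let $z,\tilde z\in Z_{[-T,T]}$ be solutions with the same data, and put
$w:=z-\tilde z$. The set of times at which $w$ vanishes contains $0$, and it is
closed by \eqref{emb}. If $w(t_0)=0$, subtracting the equations gives
$w=\mathcal B_{t_0}(w,z)+\mathcal B_{t_0}(\tilde z,w)$. On
$I=[t_0-\varepsilon,t_0+\varepsilon]\cap[-T,T]$ we therefore have
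\[
\|w\|_{Z_I}\le C\varepsilon^\delta
\big(\|z\|_{Z_{[-T,T]}}+\|\tilde z\|_{Z_{[-T,T]}}\big)\|w\|_{Z_I},
\]
so $w=0$ on $I$ for small $\varepsilon$. The set is thus also open in $[-T,T]$,
and $z=\tilde z$.
\end{proof}

\begin{rmk}
For $s'>s-1/2$, Theorem \ref{T1} asks more of $b$ than the corresponding
estimate in \cite{Dom}. This loses nothing in Theorem \ref{main}. The upper
bounds in \eqref{adm} are at least as large as those in \cite{Dom}, so $b$ and
$b'$ can be taken above any pair used there. The solution then belongs to the
spaces of \cite{Dom}, and the uniqueness just proved applies in them.
\end{rmk}

\end{document}
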